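\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}

\title[Slow mixing of mean-field Swendsen--Wang: a short proof]{A short proof of exponentially slow mixing\\ for mean-field Swendsen--Wang dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swendsen--Wang dynamics for the Potts model with $q\geq3$ colors on the complete graph on $n$ vertices slows down in a window $(\beta_s,\beta_S)$ around the critical point. Gheissari, Lubetzky and Peres (2017) proved that $\tmix\geq\exp(cn)$ in this window, and likewise for the Glauber and Chayes--Machta dynamics of the mean-field FK model with real $q>2$. We give one short, self-contained proof for all three chains and the whole window. It rests on a statistic that changes by $o(n)$ when an edge is flipped, and whose law can be found by direct counting. No drift analysis, estimate on the giant component, or knowledge of the phase transition is needed.
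\end{abstract}

\maketitle

\section{Introduction}

The mean-field Potts model with $q$ colors at inverse temperature $\beta$ is the measure $\mu(\sigma)\propto\exp(\frac\beta nH(\sigma))$ on $\{1,\ldots,q\}^n$, where $H(\sigma)$ counts the pairs $i<j$ with $\sigma_i=\sigma_j$. Its graphical counterpart, the mean-field random cluster (FK) model, makes sense for every real $q>0$: it is the law of the random graph $\cG(n,p)$, reweighted by a factor $q$ for each connected component (cluster). The dynamics of Swendsen and Wang~\cite{SW} alternates between the two models. It opens each monochromatic edge independently with probability $p=1-e^{-\beta/n}$, and then gives the resulting clusters independent uniform colors.

For $q\geq3$ there is a window $(\beta_s,\beta_S)$, defined in~\S\ref{sec:prelim}, in which the ordered and disordered phases are both locally stable. Gore and Jerrum~\cite{GJ} proved that the mixing time satisfies $\tmix\geq\exp(c\sqrt n)$ at the critical point $\beta_c$ inside it. Stretched-exponential bounds in the whole window are due to Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV} and, for the FK model, to Blanca and Sinclair~\cite{BS}. The correct exponential order was obtained by Gheissari, Lubetzky and Peres~\cite{GLP}. (For the analogous question on random regular graphs, see~\cite{CO} and the account in~\cite{Li}.) Our purpose is to give a simpler proof of the two theorems of~\cite{GLP}.

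\begin{maintheorem}\label{thm:sw}
For every integer $q\geq3$ and every $\beta\in(\beta_s,\beta_S)$ there is $c=c(\beta,q)>0$ such that Swendsen--Wang dynamics for the mean-field Potts model on $n$ vertices has $\tmix\geq\exp(cn)$ for all large $n$.
\end{maintheorem}

When $q$ is not an integer, the standard samplers for the FK model are heat-bath Glauber dynamics and the cluster dynamics of Chayes and Machta~\cite{CM}. The same argument covers them.

\begin{maintheorem}\label{thm:fk}
For every real $q>2$ and every $\lambda\in(\lambda_s,\lambda_S)$ there is $c=c(\lambda,q)>0$ such that Glauber dynamics and Chayes--Machta dynamics for the mean-field FK model on $n$ vertices with $p=\lambda/n$ both have $\tmix\geq\exp(cn)$ for all large $n$.
\end{maintheorem}

To explain the simplification, we recall how~\cite{GLP} proceeds. It shows that one step of the dynamics is exponentially unlikely to leave a metastable phase, using a large deviation bound on the number of vertices in large clusters of a subcritical random graph. The choice of phase depends on the side of $\beta_c$, and relies on the known equilibrium phase diagram. The ordered phase further requires exponential concentration of the giant component and the drift analysis of~\cite{GSV,BS}. Theorem~\ref{thm:fk} takes a second, longer argument, involving FK models with $q<1$ and the spectral gap comparisons of Ullrich~\cite{Ul}.

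We work in equilibrium throughout. Color each cluster red with probability $1/q$, except that clusters of more than $n^{2/3}$ vertices are always red, and let $X$ be the number of red vertices. Because of the exception, flipping an edge changes $X$ by only $o(n)$. Because there are few large clusters, the graph on the red set is still Erd\H{o}s--R\'enyi up to a weight $e^{o(n)}$, so we can sum over it without asking whether it has a giant component. The law of $X$ turns out to be governed by an explicit function of one variable, which has a valley for every parameter in the window. Finally, a step of any of the three chains can be carried out one edge at a time, with every intermediate graph in equilibrium. A union bound then shows that crossing the valley takes exponential time.

Several ingredients come from earlier work. The red coloring is that of Bollob\'as, Grimmett and Janson~\cite{BGJ}, and the set of vertices in large clusters is central to~\cite{GLP}. Our computation of the law of $X$ is a complete-graph version of the rank two approximation of Bencs, Borb\'enyi and Csikv\'ari~\cite[\S2]{BBC}, who put all large clusters in one class to estimate the FK partition function of graphs with few short cycles. The comparison of small clusters with forests appears in Biskup, Chayes and Smith~\cite[Lemma~5.1]{BCS} and, for the FK model, in the large deviation analysis of Mayes~\cite{Ma}. The edge-by-edge interpolation is the usual hybrid argument, and takes the place of~\cite{Ul}. What we add is the observation that $X$ can be realized as a Lipschitz function, which turns this static computation directly into a mixing time bound. No result of these papers is assumed below.

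\section{Preliminaries}\label{sec:prelim}

Fix a real $q>2$. Let $h(z)=z+\frac{qz}{e^z-1}$ for $z>0$, extended continuously by $h(0)=q$. The endpoints of the window are
\[
\beta_s=\lambda_s=\min_{z\geq0}h(z)\,,\qquad \beta_S=\lambda_S=q\,.
\]
We fix $\lambda\in(\lambda_s,\lambda_S)$ and let $p=p(n)$ be any sequence with $np\to\lambda$. This includes $p=\lambda/n$, as well as $p=1-e^{-\beta/n}$ with $\beta=\lambda$. Put $v=p/(1-p)$, so that $nv\to\lambda$.

A graph $\omega$ on $V=\{1,\ldots,n\}$ is viewed as a point of $\{0,1\}^N$, where $N=\binom n2$. It has $|\omega|$ edges and $k(\omega)$ clusters. The FK measure is
\[
\pi(\omega)=Z^{-1}v^{|\omega|}q^{k(\omega)}\,,
\]
where $Z$ is the normalizing constant.

\subsubsection*{The free energy profile}
For $x\in[\frac1q,1]$, write $y=\frac{1-x}{q-1}$ and define the continuous function
\[
F(x)=-x\log x-(q-1)y\log y+\tfrac\lambda2\big(x^2+(q-1)y^2\big)\,.
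\]
For integer $q$, this is the familiar Potts free energy at color proportions $(x,y,\ldots,y)$.

\begin{lemma}\label{lem:valley}
There exist $\frac1q<b<a<1$ such that $\Delta:=\min\{F(\frac1q),F(a)\}-F(b)>0$.
\end{lemma}

\begin{proof}
As $x$ increases from $\frac1q$ to $1$, the variable $z=\lambda(x-y)$ increases from $0$ to $\lambda$, and $qy=1-z/\lambda$. For $0<z<\lambda$,
\[
F'(x)=\lambda(x-y)-\log\frac xy=z-\log\Big(1+\frac{qz}{\lambda-z}\Big)\,.
\]
This has the sign of $e^z-1-\frac{qz}{\lambda-z}$, and hence of $\lambda-h(z)$. Since $\lambda<q=h(0)$, we have $F'<0$ just to the right of $\frac1q$. Since $\lambda>\lambda_s$, some $z>0$ has $h(z)<\lambda$. As $z<h(z)<\lambda$, it corresponds to a point $a\in(\frac1q,1)$, and $F'(a)>0$. So neither endpoint of $[\frac1q,a]$ minimizes $F$ on that interval, and we take $b$ to be a minimizer.
\end{proof}

\subsubsection*{Resampling chains}
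Let $(\omega,Y)$ be a pair of random variables with finitely many values, such that $\omega\sim\pi$ and \emph{the $N$ coordinates of $\omega$ are conditionally independent given $Y$}. (Some coordinates may be determined by $Y$.) The associated \emph{resampling chain} moves from $\omega$ by drawing $Y$ from its conditional law given $\omega$, and then drawing a new graph from the conditional law of $\omega$ given $Y$. It preserves $\pi$. We will see that each of the three dynamics, viewed on graphs, is a resampling chain.

\subsubsection*{Mixing time}
For a Markov chain with transition matrix $P$ and stationary law $\pi$, the mixing time $\tmix$ is the least $t$ such that $\|P^t(\omega,\cdot)-\pi\|_\tv<\frac1{2e}$ for every initial state $\omega$. Here $\|\cdot\|_\tv$ is total variation distance.

\section{Slow mixing of Swendsen--Wang dynamics}\label{sec:sw}

We prove an exponential lower bound for every resampling chain, with $q>2$ real, and then deduce Theorem~\ref{thm:sw}.

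Let $M=n^{2/3}$. Call a cluster \emph{large} if it has more than $M$ vertices, and \emph{small} otherwise. Given a graph $\omega$ and vertex labels $\xi\in\{0,1\}^V$, call a cluster \emph{red} if it is large or if its least vertex has label $1$, and let
\[
X(\omega,\xi)=\#\{\text{vertices in red clusters}\}\,.
\]
Let $\nu$ be the law of $(\omega,\xi)$ when $\omega\sim\pi$ and the labels are i.i.d.\ $\mathrm{Bernoulli}(1/q)$, independent of $\omega$.

\begin{lemma}\label{lem:lipschitz}
Changing one coordinate of $(\omega,\xi)$ changes $X$ by at most $2M$.
\end{lemma}

\begin{proof}
A label affects the color of at most one cluster, which is small. Adding an edge has no effect unless it merges two clusters, and then only their vertices can change color. If either of the two is large, its vertices are red both before and after the merge. Deleting an edge is the reverse operation.
\end{proof}

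\begin{lemma}\label{lem:law}
Uniformly over integers $r\in[n/q,n]$,
\[
\nu(X=r)=Z^{-1}\exp\big(nF(r/n)+o(n)\big)\,.
\]
\end{lemma}

\begin{proof}
Fix $R\subset V$ with $|R|=r$, and put $m=n-r$. The set of red vertices can equal $R$ only if $\omega$ has no edge between $R$ and $V\setminus R$, and no large cluster in $V\setminus R$. For such $\omega$, multiply $q^{k(\omega)}$ by the probability over $\xi$ that the red set is $R$. The result has a factor $q-1$ for each cluster outside $R$, a factor $1$ for each small cluster in $R$, and a factor $q$ for each large cluster. There are at most $n^{1/3}$ large clusters, and the graph inside $R$ is unconstrained. Summing over $\omega$ and $R$ therefore gives
\begin{equation}\label{eq:split}
Z\,\nu(X=r)=e^{o(n)}\binom nr(1+v)^{\binom r2}\,W\,,\qquad W=\sum_{\eta}v^{|\eta|}(q-1)^{k(\eta)}\,,
\end{equation}
where $\eta$ ranges over the graphs on $m$ given vertices that have no large cluster. With $u=v/(q-1)$, we claim that
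\begin{equation}\label{eq:small}
1-o(1)\;\leq\;\frac{W}{(q-1)^m(1+u)^{\binom m2}}\;\leq\;(1+v)^{nM}=e^{o(n)}\,.
\end{equation}

For the upper bound, choose a spanning tree in each cluster of $\eta$, and let $T$ be their union. Then $k(\eta)=m-|T|$. The other edges of $\eta$ join vertices in the same tree of $T$, and there are at most $nM$ such pairs. Summing first over these edges, and then over all edge sets $T$, yields
\[
W\leq(1+v)^{nM}\sum_Tv^{|T|}(q-1)^{m-|T|}=(1+v)^{nM}(q-1)^m(1+u)^{\binom m2}\,.
\]

For the lower bound, $k(\eta)\geq m-|\eta|$ and $q-1\geq1$ give $W\geq(q-1)^m\sum_\eta u^{|\eta|}$. So the ratio in~\eqref{eq:small} is at least the probability that $\cG(m,\frac u{1+u})$ has no large cluster. Since $r\geq n/q$, we have $mu\leq nv/q\to\lambda/q<1$. By counting paths, the expected number of ordered pairs of vertices that share a cluster in this random graph is at most $\sum_{j\geq0}m^{j+1}u^j=O(n)$. A large cluster contains more than $n^{4/3}$ such pairs, so by Markov's inequality one exists with probability $O(n^{-1/3})$. This proves~\eqref{eq:small}.

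Now write $r=xn$ and $m=(q-1)yn$. By Stirling's formula and $nv\to\lambda$, uniformly in $r$,
\begin{align*}
\tfrac1n\log\Big[\tbinom nr(q-1)^m\Big]&=-x\log x-(q-1)y\log y+o(1)\,,\\
\tfrac1n\log\Big[(1+v)^{\binom r2}(1+u)^{\binom m2}\Big]&=\tfrac\lambda2\big(x^2+(q-1)y^2\big)+o(1)\,.
\end{align*}
Together with~\eqref{eq:split} and~\eqref{eq:small}, these give the lemma.
\end{proof}

\begin{proposition}\label{prop:slow}
Every resampling chain has $\tmix\geq\exp(\Delta n-o(n))$, where $\Delta=\Delta(\lambda,q)>0$ is given by Lemma~\ref{lem:valley}.
\end{proposition}

\begin{proof}
Take $a,b$ from Lemma~\ref{lem:valley}. Let $A$ be one of the events $\{X<bn\}$ and $\{X\geq bn\}$, chosen so that $\nu(A)\leq\frac12$, and let $B=\{|X-bn|\leq2M\}$. For large $n$, the event $A$ contains either $\{X=\lceil n/q\rceil\}$ or $\{X=\lceil an\rceil\}$. Lemma~\ref{lem:law} and the continuity of $F$ thus give
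\begin{equation}\label{eq:bottleneck}
\nu(B)\leq e^{-\Delta n+o(n)}\,\nu(A)\,.
\end{equation}

Let $t=\tmix$, which we may assume is finite, and run the chain $\omega_0,\ldots,\omega_t$ from $\omega_0\sim\pi$. Let $\xi,\xi'$ be two independent samples of the labels, independent of the chain. Given $(\omega_0,\xi)$, the law of $(\omega_t,\xi')$ is within $\frac1{2e}$ of $\nu$ in total variation, so
\begin{equation}\label{eq:cross}
\P\big((\omega_0,\xi)\in A,\ (\omega_t,\xi')\notin A\big)\geq\big(\tfrac12-\tfrac1{2e}\big)\nu(A)\geq\tfrac14\nu(A)\,.
\end{equation}

Now pass from $(\omega_0,\xi)$ to $(\omega_t,\xi')$ in $tN+n$ moves. For $j=1,\ldots,t$, overwrite the coordinates of $\omega_{j-1}$ with those of $\omega_j$, one at a time in a fixed order. Then overwrite $\xi$ with $\xi'$ in the same way.

After each move, the current pair has law $\nu$. Indeed, given the variable $Y$ drawn in step $j$, the graphs $\omega_{j-1}$ and $\omega_j$ are independent samples of one product measure. A graph that takes a fixed set of coordinates from the first and the rest from the second is again a sample of that measure, so its unconditional law is $\pi$. The labels remain i.i.d.\ and independent of the graph throughout.

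On the event in~\eqref{eq:cross}, some move takes $X$ across $bn$, and by Lemma~\ref{lem:lipschitz} that move ends in $B$. A union bound over the moves gives
\[
\tfrac14\nu(A)\leq(tN+n)\,\nu(B)\,,
\]
and the proposition follows from~\eqref{eq:bottleneck}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sw}}]
Take $\lambda=\beta$ and $p=1-e^{-\beta/n}$, so that $1+v=e^{\beta/n}$. Consider the Edwards--Sokal coupling~\cite{ES} of a graph and a coloring,
\[
\P(\omega,\sigma)\propto v^{|\omega|}\,\one\{\text{every edge of $\omega$ is monochromatic in $\sigma$}\}\,.
\]
Summing over $\sigma$ gives $v^{|\omega|}q^{k(\omega)}$ and summing over $\omega$ gives $(1+v)^{H(\sigma)}$, so the marginals are $\pi$ and $\mu$. Given $\omega$, the clusters have independent uniform colors. Given $\sigma$, the monochromatic edges are open independently with probability $p$, and all others are closed.

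Thus $Y=\sigma$ defines a resampling chain, and in its trajectory $\omega_0,\sigma_0,\omega_1,\sigma_1,\ldots$ the colorings follow Swendsen--Wang dynamics. If $t$ is the mixing time of the latter, then for every $\omega_0$ the law of $\sigma_t$ is at distance less than $\frac1{2e}$ from $\mu$. The step from $\sigma_t$ to $\omega_{t+1}$ sends $\mu$ to $\pi$ and cannot increase total variation distance. Hence the resampling chain has mixing time at most $t+1$, and Proposition~\ref{prop:slow} gives the theorem for any $0<c<\Delta$.
\end{proof}

\section{Slow mixing of Glauber and Chayes--Machta dynamics}\label{sec:fk}

Proposition~\ref{prop:slow} does not require $q$ to be an integer, so it remains only to identify the variable $Y$ for the two FK samplers.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fk}}]
A step of Glauber dynamics picks a uniform pair $e$ of vertices, and redraws the coordinate $\omega(e)$ from $\pi$ conditioned on all other coordinates. This is the resampling chain in which $Y$ consists of $e$ and those other coordinates. Conditional independence holds because only one coordinate remains random.

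A step of Chayes--Machta dynamics activates each cluster independently with probability $1/q$, and replaces the graph on the set $U$ of active vertices by a fresh copy of $\cG(|U|,p)$. Let $\eta$ be the restriction of $\omega$ to $V\setminus U$, and put $Y=(U,\eta)$. When $\omega\sim\pi$,
\[
\P(\omega,U)\propto v^{|\omega|}(q-1)^{k(\eta)}\,\one\{\text{no edge of $\omega$ joins $U$ to $V\setminus U$}\}\,.
\]
So, given $Y$, the pairs inside $U$ are open independently with probability $\frac v{1+v}=p$, and all other coordinates are determined. The step redraws $\omega$ from exactly this law, so this too is a resampling chain.

In both cases, Proposition~\ref{prop:slow} gives the theorem for any $0<c<\Delta$.
\end{proof}

\end{document}
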